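\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\hr}{\mathcal{R}}
\newcommand{\Hx}{\mathcal{H}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Distinguishability bounds for general domains and inclusions]{Optimal depth-dependent distinguishability bounds for general domains and inclusions}
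\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distinguishability of an inclusion in electrical impedance tomography is the $L^2$ operator norm of the change it causes in the Dirichlet-to-Neumann map. Garde and Hyv\"onen determined its optimal depth dependence for a perfectly conducting ball inside the unit ball of $\R^d$. We extend their bounds to every bounded $C^2$ domain, with the balls replaced by sets defined through the Green function. The new bounds are optimal for each domain and each location, and for convex domains they give a depth law with the sharp constants $1$ and $4$ in all dimensions. We also show that in the unit ball the original bounds hold for inclusions of arbitrary shape. When both the domain and the inclusion are arbitrary, we give optimal bounds in terms of capacity and determine the distinguishability up to a factor depending only on the domain.
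\end{abstract}

\maketitle

\noindent Keywords: electrical impedance tomography, distinguishability, depth dependence, Green function, harmonic radius, capacity.

\noindent 2020 Mathematics Subject Classification: 35R30, 35P15, 31B15, 47A30.

\section{Introduction}

Stability in \emph{electrical impedance tomography} (EIT) is in general only logarithmic \cite{Alessandrini,Mandache}, and deep objects are harder to detect than shallow ones. One way to measure this is the \emph{distinguishability} of Isaacson and Cheney \cite{Isaacson,Cheney}. Its dependence on depth was estimated for disks inside the unit disk by Garde and Knudsen \cite{GK}, and Alessandrini and Scapin \cite{AS} computed a related resolution limit in the disk and the half-plane; see \cite{NUW} for the linearized problem. The closest work to ours is that of Garde and Hyv\"onen \cite{GH}, who obtained optimal bounds in every dimension. The explicit nonlinear results in \cite{GK,AS,GH} all rely on M\"obius symmetry.

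Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected open set with $C^2$ boundary and unit conductivity. An \emph{inclusion} is a compact set $K\subset\Omega$ of positive capacity. As in \cite{GH}, it is perfectly conducting and held at zero potential. If $\Lambda_K$ and $\Lambda_1$ are the \emph{Dirichlet-to-Neumann} (DN) maps with and without the inclusion, the distinguishability of $K$ is
\[
D(K):=\norm{\Lambda_K-\Lambda_1}_{\mathcal{L}(L^2(\partial\Omega))}.
\]
Suppose first that $\Omega$ is the unit ball $\B$. Let $I_a$ be the inversion that preserves $\B$ and exchanges $0$ and $a$, and let $\rho=\abs a$. The main theorem of \cite{GH} gives
\begin{equation}\label{eq:GH}
\frac{1+\rho^2}{1-\rho^2}\leq\frac{D(I_a(K_0))}{D(K_0)}\leq\frac{1+\rho}{1-\rho}
\end{equation}
for $K_0=\overline{B(0,r)}$, and shows that these are the best bounds independent of $r$. Here $D(K_0)$ equals $\lambda(r):=(\int_r^1s^{1-d}\di s)^{-1}$. The authors point to the lack of a Riemann mapping theorem for $d>2$ as one reason for this special geometry.

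We show that no such mapping is needed. With each $a\in\Omega$ and $r\in(0,1)$ we associate a \emph{Green ball} $K_{a,r}$ (Definition~\ref{def:green}). It equals $I_a(\overline{B(0,r)})$ when $\Omega=\B$, and it is the image of $\overline{B(0,r)}$ under a Riemann map when $\Omega$ is planar and simply connected. Let $P_a$ be the Poisson kernel with pole $a$, let $\hr(a)$ be the harmonic radius, and put $\sigma=\abs{\partial\B}$. Our main result (Theorem~\ref{thm:main}) is that, in every domain,
\begin{equation}\label{eq:intromain}
\sigma\hr(a)^{d-2}\int_{\partial\Omega}P_a^2\di S\;\leq\;\frac{D(K_{a,r})}{\lambda(r)}\;\leq\;\sigma\max_{\xi\in\partial\Omega}\abs{\xi-a}^{d-2}P_a(\xi).
\end{equation}
The ratio is nondecreasing in $r$, and the two bounds are its limits at $r=0$ and $r=1$. They are thus optimal for each $\Omega$ and $a$. For $\Omega=\B$ they reduce to \eqref{eq:GH}.

The bounds can be made explicit. If $\Omega$ is convex, then $\hr(a)$ lies between the depth $\delta(a):=\dist(a,\partial\Omega)$ and $2\delta(a)$, and
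\begin{equation}\label{eq:introlaw}
\frac{1}{\hr(a)}\leq\frac{D(K_{a,r})}{\lambda(r)}<\frac{4}{\hr(a)}.
\end{equation}
Both constants are sharp in every dimension, and the lower bound does not require convexity (Corollary~\ref{cor:law}). Theorem~\ref{thm:euclid} gives sharp bounds of the same kind for Euclidean balls.

We then drop all assumptions on the shape of the inclusion. Every inclusion in $\B$ has a unique \emph{center} $a$, and \eqref{eq:GH} holds with the same constants when $K_0$ is its image under $I_a$ (Theorem~\ref{thm:shape}). For arbitrary $\Omega$ and $K$, Theorem~\ref{thm:cap} gives the optimal bounds on $D(K)/\capa K$ over any prescribed region, where $\capa$ is the capacity relative to $\Omega$. Theorem~\ref{thm:carleson} shows that
\begin{equation}\label{eq:introcarleson}
D(K)\asymp\sup_{\xi\in\partial\Omega,\ s>0}s^{1-d}\capa\big(K\cap\overline{B(\xi,s)}\big),
\end{equation}
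with constants depending only on $\Omega$. We do not determine the best constants in \eqref{eq:introcarleson}, and finite conductivities are treated only in the unit disk (Remark~\ref{rem:planar}).

The key observation is that the equation $(\Lambda_K-\Lambda_1)f=P_a$ has an explicit positive solution when $K$ is a Green ball. This lets a Perron--Frobenius argument take the place of separation of variables. The lower bound in \eqref{eq:introlaw} uses the subharmonicity theorem of Stein and Weiss \cite{SW}, in a way related to the maximum principles of \cite{PP} and the monotonicity formulas of \cite{AM}. The center of an inclusion is a variant of Hersch's balancing \cite{Hersch70}. The proof of \eqref{eq:introcarleson} follows the pattern of Carleson's embedding theorem \cite{Carleson}, combined with Maz'ya's dyadic use of capacities \cite{Mazya}.

Section~\ref{sec:green} introduces Green balls and estimates the Poisson kernel. Section~\ref{sec:EIT} describes the difference of the DN maps in terms of potentials. The bounds for general domains are proved in Section~\ref{sec:bounds}, and those for arbitrary shapes in Section~\ref{sec:shapes}.

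\subsection{Notational remarks}
Functions are real-valued. We write $\inner{\cdot,\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\partial\Omega)$, and also $\norm{\cdot}$ for the operator norm on this space. The space $H^1_0(\Omega)$ carries the inner product $(u,v)_\nabla:=\int_\Omega\nabla u\cdot\nabla v\di x$. Its elements are taken to be quasi-continuous, and q.e.\ means outside a set of zero capacity. The outer unit normal is $\nu$. For $t>0$ we set
\[
E(t):=\int_t^1s^{1-d}\di s,
\]
so that $\lambda=1/E$ on $(0,1)$ and
\begin{equation}\label{eq:E}
1+(d-2)E(t)=t^{2-d},\qquad E(R)-E(L)=L^{2-d}E(R/L).
\end{equation}

\section{Green functions and Green balls}\label{sec:green}

Write the Dirichlet Green function of $-\Delta$ in $\Omega$ as
\[
\sigma G(x,y)=E(\abs{x-y})-h(x,y),
\]
where $h$ is symmetric and harmonic in each variable. Put $G_a:=G(a,\cdot)$. Then $G_a\in C^1(\overline\Omega\setminus\{a\})$, and the Poisson kernel $P_a:=-\partial_\nu G_a$ is positive and continuous on $\partial\Omega$. The harmonic extension of $f\in L^2(\partial\Omega)$ is $\Hx f(x):=\inner{P_x,f}$. The \emph{harmonic radius} \cite{Hersch69,BF} is defined by
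\[
E(\hr(a))=h(a,a).
\]
The maximum principle gives $\hr(a)\geq\delta(a)$.

\begin{definition}\label{def:green}
For $a\in\Omega$, let $\psi_a:=1+(d-2)h(a,\cdot)$. The \emph{Green ball} with center $a$ and parameter $r\in(0,1)$ is
\[
K_{a,r}:=\{x\in\Omega:\ \sigma G_a(x)\geq E(r)\psi_a(x)\}.
\]
We also set $\kappa_a(\xi):=\sigma\abs{\xi-a}^{d-2}P_a(\xi)$ for $\xi\in\partial\Omega$, and
\[
\kappa_a^-:=\sigma\hr(a)^{d-2}\norm{P_a}^2,\qquad \kappa_a^+:=\max_{\partial\Omega}\kappa_a.
\]
\end{definition}

By \eqref{eq:E}, $\psi_a$ is the positive harmonic function with boundary values $\abs{\xi-a}^{2-d}$. Moreover,
\begin{equation}\label{eq:psi}
\inner{P_a,\psi_a}=\psi_a(a)=\hr(a)^{2-d},\qquad \kappa_a\psi_a=\sigma P_a\quad\text{on }\partial\Omega.
\end{equation}
The set $K_{a,r}$ is a compact neighborhood of $a$. As $r\to0^+$, it shrinks to $a$ and is asymptotic to the Euclidean ball of radius $r\hr(a)$. As $r\to1^-$, it exhausts $\Omega$.

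We say that $\Omega$ has \emph{exterior balls of radius $b$} if $B(\xi+b\nu(\xi),b)\cap\Omega=\emptyset$ for all $\xi\in\partial\Omega$. This holds for some $b>0$, and for every $b$ if $\Omega$ is convex. In the convex case we allow $b=\infty$.

\begin{lemma}\label{lem:compare}
Let $a\in\Omega$ and $\delta=\delta(a)$.
\begin{enumerate}[(i)]
\item If $P_a$ or $\kappa_a$ is constant, then $\Omega$ is a ball centered at $a$.
\item If $\Omega$ has exterior balls of radius $b$, then $\kappa_a^+\leq2/\delta+1/b$ and $\hr(a)\leq2\delta+\delta^2/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi_1$ and $\xi_2$ be a nearest and a farthest boundary point from $a$, and let $L=\abs{\xi_2-a}$. Comparison with the Green functions of $B(a,\delta)\subseteq\Omega\subseteq B(a,L)$ gives $\sigma P_a(\xi_1)\geq\delta^{1-d}$ and $\sigma P_a(\xi_2)\leq L^{1-d}$. Either hypothesis thus forces $L=\delta$.

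(ii) We may assume $b<\infty$. Fix $\xi\in\partial\Omega$, put $y=\xi+b\nu(\xi)$, and let $a^*$ be the inverse of $a$ in the sphere $\partial B(y,b)$. The function
\[
\Gamma(x):=E(\abs{x-a})-E\big(b^{-1}\abs{a-y}\,\abs{x-a^*}\big)
\]
vanishes on this sphere and is positive outside it. Hence the harmonic function $\Gamma-\sigma G_a$ is nonnegative in $\Omega$ and vanishes at $\xi$. Taking its normal derivative at $\xi$ and its value at $a$, we get
\[
\sigma P_a(\xi)\leq\frac{q}{\abs{\xi-a}^d},\qquad \hr(a)\leq q,\qquad\text{where}\quad q:=\frac{\abs{a-y}^2-b^2}{b}\leq2\abs{\xi-a}+\frac{\abs{\xi-a}^2}{b}.
\]
The first inequality bounds $\kappa_a$. The second, with $\xi=\xi_1$, bounds $\hr(a)$.
\end{proof}

The next lemma is a classical identity of Rellich type.

\begin{lemma}\label{lem:rellich}
Let $\mathcal{A}:=d-2+x\cdot\nabla_x+y\cdot\nabla_y$. For $x,y\in\Omega$,
\[
\sigma\int_{\partial\Omega}(\xi\cdot\nu)P_xP_y\di S(\xi)=1+\mathcal{A}h(x,y).
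\]
\end{lemma}

\begin{proof}
By \eqref{eq:E}, $\mathcal{A}$ maps $E(\abs{x-y})$ to $-1$. Thus $-\sigma\mathcal{A}G=1+\mathcal{A}h$, which is harmonic in $y$. As $y\to\xi\in\partial\Omega$, both $G$ and $\nabla_xG$ tend to zero, while $\nabla_yG\to-P_x(\xi)\nu(\xi)$. The boundary values are therefore $\sigma(\xi\cdot\nu)P_x(\xi)$, and Poisson's formula gives the claim.
\end{proof}

\begin{theorem}\label{thm:poisson}
For every $a\in\Omega$ we have $\kappa_a^-\geq1/\hr(a)$, with equality only if $\Omega$ is a ball centered at $a$. If $\Omega$ is convex, then also $\kappa_a^-\leq1/\delta(a)$.
\end{theorem}

\begin{proof}
Let $\Theta(t):=E(t^{-1/(d-1)})$, that is,
\[
\Theta(t)=\log t\quad(d=2),\qquad \Theta(t)=\frac{t^{(d-2)/(d-1)}-1}{d-2}\quad(d\geq3).
\]
If $u$ is harmonic, then $\Theta(\abs{\nabla u})$ is subharmonic. This is classical for $d=2$ and is the theorem of Stein and Weiss \cite{SW} for $d\geq3$. Hence
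\[
W:=\Theta(\sigma\abs{\nabla G_a})-\sigma G_a
\]
is subharmonic in $\Omega\setminus\{a\}$. Near $a$ we have $\sigma\abs{\nabla G_a(x)}=\abs{x-a}^{1-d}(1+O(\abs{x-a}^{d-1}))$, so that
\[
\Theta(\sigma\abs{\nabla G_a(x)})=E(\abs{x-a})+O(\abs{x-a}).
\]
Thus $W(x)\to h(a,a)$ as $x\to a$, and with this value at $a$ the function $W$ is subharmonic in $\Omega$. It has the continuous boundary values $\Theta(\sigma P_a)$. Since $\Theta$ is strictly concave and $P_a\di S$ is a probability measure,
\[
\Theta\big(\hr(a)^{1-d}\big)=W(a)\leq\int_{\partial\Omega}\Theta(\sigma P_a)P_a\di S\leq\Theta\big(\sigma\norm{P_a}^2\big).
\]
As $\Theta$ is strictly increasing, $\sigma\norm{P_a}^2\geq\hr(a)^{1-d}$, which is the first claim. Equality forces $P_a$ to be constant, and then Lemma~\ref{lem:compare}(i) applies.

If $\Omega$ is convex, place the origin at $a$. Then $\xi\cdot\nu\geq\delta(a)$ on $\partial\Omega$, and Lemma~\ref{lem:rellich} with $x=y=0$ gives $\sigma\delta(a)\norm{P_a}^2\leq\hr(a)^{2-d}$.
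\end{proof}

\subsection{Green balls in the unit ball}\label{sec:unitball}
Let $\Omega=\B$ and $0<\rho=\abs a<1$, and put $\hat a=a/\rho^2$. The inversion $I_a$ and its scale factor are
\[
I_a(x)=\hat a+g_a(x)^2(x-\hat a),\qquad g_a(x)=\frac{(1-\rho^2)^{1/2}}{\rho\abs{x-\hat a}}.
\]
We set $I_0=\mathrm{id}$. We have $h(a,x)=E(\rho\abs{x-\hat a})$ and $\abs{I_a(x)}=\abs{x-a}/(\rho\abs{x-\hat a})$, so \eqref{eq:E} yields $\sigma G_a=E(\abs{I_a})\psi_a$. Therefore
\[
K_{a,r}=I_a\big(\overline{B(0,r)}\big),\qquad \hr(a)=1-\rho^2,\qquad \kappa_a(\xi)=g_a(\xi)^2=\frac{1-\rho^2}{\abs{\xi-a}^2}.
\]
Lemma~\ref{lem:rellich} with $x=y=a$ gives $\sigma\norm{P_a}^2=(1+\rho^2)(1-\rho^2)^{1-d}$. Hence
\begin{equation}\label{eq:ballvalues}
\kappa_a^-=\frac{1+\rho^2}{1-\rho^2},\qquad\kappa_a^+=\frac{1+\rho}{1-\rho}.
\end{equation}

\section{Application to perfectly conducting inclusions}\label{sec:EIT}

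We use some standard potential theory; see \cite[Chapter~2]{FOT} and \cite{Landkof}. For a relatively closed set $F\subset\Omega$ and $v\in H^1_0(\Omega)$, let $\Pi_Fv$ be the element of $H_0^1(\Omega)$ of least energy that equals $v$ q.e.\ on $F$. Then $\Pi_F$ is the orthogonal projection onto the functions harmonic in $\Omega\setminus F$, and it preserves order.

For compact $K\subset\Omega$, the capacity $\capa K$ is the least value of $\norm v_\nabla^2$ over $v\in H_0^1(\Omega)$ with $v\geq1$ q.e.\ on $K$. It is subadditive. Let $\mathcal M(K)$ consist of the differences of nonnegative measures on $K$ whose energy $J(\mu):=\iint G\di\mu\di\mu$ is finite. For $\mu\in\mathcal M(K)$, the potential $G\mu:=\int G_x\di\mu(x)$ lies in $H_0^1(\Omega)$ and satisfies $(G\mu,v)_\nabla=\int v\di\mu$. We also write $P\mu:=\int P_x\di\mu(x)=-\partial_\nu G\mu$.

Let $K$ be an inclusion and choose $\chi\in C_c^\infty(\Omega)$ equal to one near $K$. For $f\in L^2(\partial\Omega)$, put
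\[
w_f:=\Pi_K(\chi\Hx f).
\]
If $f\geq0$, this is the balayage of $\Hx f$ onto $K$, so $w_f=G\mu_f$ for a nonnegative $\mu_f\in\mathcal M(\partial K)$. We define $\mu_f$ for general $f$ by linearity.

The electric potential with boundary values $f$ that is harmonic in $\Omega\setminus K$ and vanishes q.e.\ on $K$ is $\Hx f-w_f$. Its normal derivative is $\Lambda_Kf$. Consequently $T_K:=\Lambda_K-\Lambda_1$ satisfies
\begin{equation}\label{eq:T}
T_Kf=-\partial_\nu w_f=P\mu_f,\qquad \inner{T_Kf,g}=\int\Hx g\di\mu_f=(w_f,w_g)_\nabla.
\end{equation}
In particular, $\capa K=\inner{T_K1,1}=\mu_1(K)=J(\mu_1)$.

\begin{lemma}\label{lem:basic}
Let $K$ be an inclusion.
\begin{enumerate}[(i)]
\item $T_K$ is compact and positive semidefinite on $L^2(\partial\Omega)$. Its norm $D(K)$ is a simple eigenvalue with a positive continuous eigenfunction, called the principal eigenfunction.
\item If $\Hx f\leq\Hx g$ on $K$, then $w_f\leq w_g$ and $T_Kf\leq T_Kg$.
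\item If $\phi>0$ is continuous and $T_K\phi\leq c\phi$, then $D(K)\leq c$.
\item With $\mu$ ranging over $\mathcal M(K)\setminus\{0\}$,
\[
\inner{T_Kf,f}=\sup_\mu\frac{(\int\Hx f\di\mu)^2}{J(\mu)},\qquad D(K)=\max_\mu\frac{\norm{P\mu}^2}{J(\mu)}.
\]
The maximum is attained by a probability measure on $\partial K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $f\mapsto\chi\Hx f$ is compact from $L^2(\partial\Omega)$ to $H_0^1(\Omega)$ by interior estimates, so the first claim follows from \eqref{eq:T}. If $f\geq0$ is nonzero, then $\Hx f>0$. Since $\capa K>0$, we get $\mu_f\neq0$, and $T_Kf=P\mu_f$ is positive and continuous. The Perron--Frobenius theorem \cite[Theorem~XIII.43]{RS} gives the second claim.

(ii) The function $w_g-w_f$ is nonnegative and vanishes on $\partial\Omega$.

(iii) Take the inner product with the principal eigenfunction.

(iv) We have $\int\Hx f\di\mu=(w_f,G\mu)_\nabla$, so the first formula is the Cauchy--Schwarz inequality, with equality for $\mu=\mu_f$. The second follows by taking the supremum over $\norm f=1$, as $\int\Hx f\di\mu=\inner{f,P\mu}$. A maximizer is $\mu_f/\mu_f(K)$ with $f$ the principal eigenfunction.
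\end{proof}

The following identity is the reason for Definition~\ref{def:green}.

\begin{theorem}\label{thm:identity}
For $K=K_{a,r}$ we have $w_{\psi_a}=\min\{\psi_a,\lambda(r)\sigma G_a\}$ and
\[
T_K\psi_a=\lambda(r)\sigma P_a=\lambda(r)\kappa_a\psi_a\qquad\text{on }\partial\Omega.
\]
\end{theorem}

\begin{proof}
The minimum belongs to $H_0^1(\Omega)$. It equals $\psi_a$ on $K$, and it equals the harmonic function $\lambda(r)\sigma G_a$ in $\Omega\setminus K$. These properties characterize $w_{\psi_a}$. Now use \eqref{eq:T} and \eqref{eq:psi}.
\end{proof}

We also need the transformation law of \cite{GH} for inclusions that are not balls.

\begin{proposition}\label{prop:kelvin}
Let $K$ be an inclusion in $\Omega=\B$. For $x\in\overline\B$, let $\ell_x$ be multiplication by $1-x\cdot\xi$ on $L^2(\partial\B)$, and put $N_K(x):=\norm{T_K^{1/2}\ell_xT_K^{1/2}}$. Then, for $a\in\B$ and $\rho=\abs a$,
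\begin{equation}\label{eq:kelvin}
D(I_a(K))=\frac{1+\rho^2}{1-\rho^2}\,N_K\Big(\frac{2a}{1+\rho^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $a\neq0$. The Kelvin transformation $\mathcal Kv:=g_a^{d-2}\,v\circ I_a$ is an involution with the following properties \cite[Section~2]{GH}: $\Delta\mathcal Kv=g_a^4\mathcal K\Delta v$, the map $g_a^2\mathcal K$ is an isometry of $L^2(\B)$, and $\norm{\mathcal Kf}=\norm{g_af}$ on $\partial\B$.

Integration by parts for $v\in C_c^\infty(\B)$ shows that $\mathcal K$ is an isometry of $H_0^1(\B)$. It preserves harmonicity and maps $C_c^\infty(\B\setminus K)$ onto $C_c^\infty(\B\setminus I_a(K))$. By \eqref{eq:T}, it follows that $\inner{T_{I_a(K)}\mathcal Kf,\mathcal Kf}=\inner{T_Kf,f}$. Hence
\[
D(I_a(K))=\norm{g_a^{-1}T_Kg_a^{-1}}=\norm{T_K^{1/2}g_a^{-2}T_K^{1/2}}.
\]
Finally, $g_a(\xi)^{-2}=(1+\rho^2-2a\cdot\xi)/(1-\rho^2)$ on $\partial\B$.
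\end{proof}

\section{Depth-dependent bounds in general domains}\label{sec:bounds}

We can now prove the main result. By \eqref{eq:ballvalues}, it contains \eqref{eq:GH} and its optimality.

\begin{theorem}\label{thm:main}
For every $a\in\Omega$ and $r\in(0,1)$,
\begin{equation}\label{eq:main}
\kappa_a^-\leq\frac{D(K_{a,r})}{\lambda(r)}\leq\kappa_a^+.
\end{equation}
Both inequalities are strict unless $\Omega$ is a ball centered at $a$. The ratio is a nondecreasing function of $r$, and
\begin{equation}\label{eq:limits}
\lim_{r\to0^+}\frac{D(K_{a,r})}{\lambda(r)}=\kappa_a^-,\qquad\lim_{r\to1^-}\frac{D(K_{a,r})}{\lambda(r)}=\kappa_a^+.
\end{equation}
\end{theorem}

\begin{proof}
Write $K=K_{a,r}$, $T=T_K$, $D=D(K)$, $\lambda=\lambda(r)$, $\psi=\psi_a$, and let $f$ be the principal eigenfunction of $T$.

\emph{The bounds.} Theorem~\ref{thm:identity} and \eqref{eq:psi} give
\[
D\geq\frac{\norm{T\psi}^2}{\inner{T\psi,\psi}}=\lambda\kappa_a^-,\qquad D\inner{f,\psi}=\inner{f,T\psi}=\lambda\inner{f,\kappa_a\psi}\leq\lambda\kappa_a^+\inner{f,\psi}.
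\]
Equality in the second estimate forces $\kappa_a$ to be constant. Equality in the first gives $T(T-D)\psi=0$ by the spectral theorem. Since $K$ has interior points, $T$ is injective by \eqref{eq:T} and unique continuation. Thus $T\psi=D\psi$, and again $\kappa_a$ is constant. In both cases Lemma~\ref{lem:compare}(i) applies.

\emph{The limit $r\to0^+$.} The functions $\Hx P_a$ and $\hr(a)^{d-2}\norm{P_a}^2\psi$ are positive and continuous, and they agree at $a$. Given $\varepsilon>0$, we therefore have
\[
\Hx P_a\leq(1+\varepsilon)\hr(a)^{d-2}\norm{P_a}^2\psi\qquad\text{on }K
\]
for all small $r$. Lemma~\ref{lem:basic}(ii) and Theorem~\ref{thm:identity} give $TP_a\leq(1+\varepsilon)\lambda\kappa_a^-P_a$. Hence $D\leq(1+\varepsilon)\lambda\kappa_a^-$ by Lemma~\ref{lem:basic}(iii).

\emph{The limit $r\to1^-$.} By Theorem~\ref{thm:identity}, the nonnegative measure $\mu:=\mu_\psi$ satisfies $G\mu=\psi$ on $K$ and $P\mu=\lambda\sigma P_a$. In particular, its mass is $\lambda\sigma$. Fix a nonzero $\phi\in C(\partial\Omega)$, and put $g:=\Hx\phi/\psi$ and $F:=g^2\psi\in C(\overline\Omega)$. Since $2g(x)g(y)\leq g(x)^2+g(y)^2$,
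\[
J(g\mu)\leq\int g^2\,G\mu\di\mu=\int F\di\mu=\int\Hx\phi\;g\di\mu.
\]
Testing with $g\mu$ in Lemma~\ref{lem:basic}(iv), we get $\inner{T\phi,\phi}\geq\int F\di\mu$.

The continuous function $F-\Hx(F|_{\partial\Omega})$ vanishes on $\partial\Omega$. The support of $\mu$ lies in $\partial K$, which leaves every compact subset of $\Omega$ as $r\to1^-$. Hence
\[
\frac1\lambda\int F\di\mu=\frac1\lambda\inner{P\mu,F}+o(1)=\inner{\kappa_a\phi,\phi}+o(1).
\]
It follows that $\liminf_{r\to1^-}D/\lambda\geq\inner{\kappa_a\phi,\phi}/\norm\phi^2$. The supremum of the right-hand side over $\phi$ is $\kappa_a^+$.

\emph{Monotonicity.} Let $r<s<1$ and $\theta:=\lambda(r)/\lambda(s)$. Denote by $w'_f$ and $w'_\psi$ the analogues of $w_f$ and $w_\psi$ for $K_{a,s}$. The open set $U:=\{\sigma G_a>E(s)\psi\}$ satisfies $K\subset U\subset K_{a,s}$. Put
\[
\Pi:=\Pi_K,\qquad\Pi':=\Pi_{\Omega\setminus U},\qquad A:=\Pi\,\Pi'\,\Pi.
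\]
The operator $A$ is positive semidefinite on $H_0^1(\Omega)$ and preserves order. By Theorem~\ref{thm:identity}, $\theta w'_\psi$ is harmonic in $U$ and equals $w_\psi$ outside $U$. Thus $\Pi'w_\psi=\theta w'_\psi$, and so $Aw_\psi=\theta w_\psi$.

Since $0\leq w_f\leq Cw_\psi$ for some $C$, we have
\[
(A^nw_f,w_f)_\nabla=\int A^nw_f\di\mu_f\leq C\theta^n\int w_\psi\di\mu_f,\qquad n\geq1.
\]
The spectral measure of $A$ at $w_f$ is therefore supported in $[0,\theta]$. Hence $\norm{\Pi'w_f}_\nabla^2=(Aw_f,w_f)_\nabla\leq\theta\norm{w_f}_\nabla^2$. As $\Pi w'_f=w_f$ and $\Pi'w'_f=w'_f$,
\[
\norm{w_f}_\nabla^2=(w_f,w'_f)_\nabla=(\Pi'w_f,w'_f)_\nabla\leq\theta^{1/2}\norm{w_f}_\nabla\norm{w'_f}_\nabla.
\]
By \eqref{eq:T}, this gives $D\norm f^2\leq\theta\inner{T_{K_{a,s}}f,f}\leq\theta D(K_{a,s})\norm f^2$, as required.
\end{proof}

\begin{corollary}\label{cor:law}
Let $a\in\Omega$ and $r\in(0,1)$.
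\begin{enumerate}[(i)]
\item $D(K_{a,r})\geq\lambda(r)/\hr(a)$, with equality if and only if $\Omega$ is a ball centered at $a$.
\item If $\Omega$ has exterior balls of radius $b$ and $m:=2+\delta(a)/b$, then
\[
\frac{1}{m\,\delta(a)}\leq\frac{D(K_{a,r})}{\lambda(r)}\leq\frac{m}{\delta(a)}.
\]
\item If $\Omega$ is convex, then \eqref{eq:introlaw} holds, and neither constant can be improved in any dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
The inequalities and the necessity in (i) follow from Theorems~\ref{thm:main} and \ref{thm:poisson} and Lemma~\ref{lem:compare}(ii). For (iii), note that $\kappa_a^+\leq2/\delta(a)\leq4/\hr(a)$. At the center of a ball, $\kappa_a\equiv1/\hr(a)$, which gives equality in (i). In the unit ball, $\hr(a)\kappa_a^+=(1+\rho)^2\to4$ as $\rho\to1^-$, so \eqref{eq:limits} shows that the constant $4$ is sharp.
\end{proof}

For Euclidean balls, the comparison is with concentric configurations. By scaling, a ball of radius $R$ at the center of a ball of radius $L$ has distinguishability
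\[
D^\circ(R,L):=L^{-1}\lambda(R/L).
\]

\begin{theorem}\label{thm:euclid}
Let $a\in\Omega$, $0<R<\delta(a)$, and $K=\overline{B(a,R)}$. Then
\[
D(K)\geq D^\circ(R,\hr(a)),
\]
with equality if and only if $\Omega$ is a ball centered at $a$. If $\Omega$ is convex, then
\[
D(K)\leq D^\circ(R,\delta(a)),
\]
again with equality for balls centered at $a$.
\end{theorem}

\begin{proof}
The uniform probability measure $\mu$ on $\partial K$ has $P\mu=P_a$ and $\sigma J(\mu)=E(R)-E(\hr(a))$. By Lemma~\ref{lem:basic}(iv) and \eqref{eq:E}, $D(K)\geq\kappa_a^-\lambda(R/\hr(a))$. The lower bound and its equality case now follow from Theorem~\ref{thm:poisson}.

For the upper bound, translate and scale so that $a=0$ and $\delta(a)=1$. Then $\B\subseteq\Omega$ and $\xi\cdot\nu\geq1$ on $\partial\Omega$. For compactly supported distributions $\alpha,\beta$ in $\B$, write $h[\alpha,\beta]:=(\alpha\otimes\beta)(h)$ and $h[\alpha]:=h[\alpha,\alpha]$. Let $Y_{n,j}$ be real homogeneous harmonic polynomials of degree $n$ that form an orthonormal basis of $L^2(\partial\B)$. The function $h$ for the ball $B(0,L)$ is
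\[
h_L(x,y)=E(L)+\sum_{n\geq1}\frac{\sigma L^{2-d-2n}}{2n+d-2}\sum_jY_{n,j}(x)Y_{n,j}(y).
\]
Green energies increase with the domain. Thus, if $\Omega\subseteq B(0,L)$, then
\begin{equation}\label{eq:hmono}
h_L[\alpha]\leq h[\alpha]\leq h_1[\alpha],
\end{equation}
first for smooth $\alpha$ and then, by mollification, in general.

Now let $\mu$ be a maximizing probability measure on $\partial K$ in Lemma~\ref{lem:basic}(iv), and put
\[
m_n:=\frac{\sigma}{2n+d-2}\sum_j\Big(\int Y_{n,j}\di\mu\Big)^2.
\]
Expanding $E(\abs{x-y})$ in spherical harmonics on $\partial K$ gives
\begin{equation}\label{eq:energy}
\sigma J(\mu)+h[\mu]=E(R)+\sum_{n\geq1}R^{2-d-2n}m_n.
\end{equation}
Define the distribution $\mu'(\varphi):=\int x\cdot\nabla\varphi\di\mu$. It annihilates constants, so $h[\mu']\geq0$ by \eqref{eq:hmono}. Moreover, $\mu'(Y_{n,j})=n\int Y_{n,j}\di\mu$. Lemma~\ref{lem:rellich} yields
\[
\sigma\norm{P\mu}^2\leq1+(d-2)h[\mu]+2h[\mu,\mu'].
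\]
With $c:=R^{d-2}E(R)$, it follows from \eqref{eq:E} and \eqref{eq:hmono} that
\begin{align*}
\sigma E(R)\norm{P\mu}^2+h[\mu]&\leq E(R)+R^{2-d}\big(h[\mu+c\mu']-c^2h[\mu']\big)\\
&\leq E(R)+R^{2-d}\sum_{n\geq1}(1+cn)^2m_n.
\end{align*}
Since $c=\int_R^1(R/s)^{d-2}s^{-1}\di s\leq\log(1/R)$, we have $1+cn\leq R^{-n}$. Comparison with \eqref{eq:energy} gives $E(R)\norm{P\mu}^2\leq J(\mu)$, that is, $D(K)\leq\lambda(R)$.
\end{proof}

\begin{remark}
The harmonic radius never exceeds the radius of the ball with the same volume as $\Omega$ \cite{BF}, and $D^\circ(R,L)$ decreases in $L$. Hence, among all domains of given volume and all positions of a ball of given radius, the concentric configuration is the hardest to detect. We do not know whether this remains true among all inclusions of given volume.
\end{remark}

\section{Depth-dependent bounds for arbitrary shapes}\label{sec:shapes}

We begin with $\Omega=\B$. Call an inclusion \emph{balanced} if its principal eigenfunction $f$ satisfies $\int_{\partial\B}\xi f(\xi)^2\di S(\xi)=0$. Since the principal eigenvalue is simple, every inclusion that is symmetric about the origin is balanced.

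Recall that a M\"obius self-map of $\B$ sending $c$ to $0$ has the form $Q\circ I_c$ with $Q$ orthogonal \cite[Chapter~3]{Beardon}. Orthogonal maps preserve both $D$ and the property of being balanced.

\begin{theorem}\label{thm:shape}
For every inclusion $K\subset\B$ there is exactly one point $a=a(K)\in\B$ such that $K_0:=I_a(K)$ is balanced. With $\rho=\abs a$,
\begin{equation}\label{eq:shape}
\frac{1+\rho^2}{1-\rho^2}\leq\frac{D(K)}{D(K_0)}\leq\frac{1+\rho}{1-\rho},
\end{equation}
and both bounds are optimal for every $\rho$. Moreover, $a(M(K))=M(a(K))$ for all M\"obius self-maps $M$ of $\B$, and $a(K)$ lies in every closed ball that contains $K$ and is contained in $\B$.
\end{theorem}

\begin{proof}
Let $K_0$ be any inclusion, let $f$ be its principal eigenfunction with $\norm f=1$, and put $v:=\int\xi f^2\di S$. For $x\in\overline\B$, testing with $f$ gives the first inequality in
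\begin{equation}\label{eq:N}
(1-x\cdot v)D(K_0)\leq N_{K_0}(x)\leq(1+\abs x)D(K_0),
\end{equation}
and the second is immediate. If $K_0$ is balanced, then \eqref{eq:kelvin} and \eqref{eq:N} prove \eqref{eq:GH} for every $a\in\B$. As $I_a$ is an involution, this gives \eqref{eq:shape} once the center has been found. Optimality follows by taking balls, by Theorem~\ref{thm:main}.

For existence, note that $N_K$ is continuous on $\overline\B$. It is also positive there, because $1-x\cdot\xi>0$ for almost every $\xi$. By \eqref{eq:kelvin}, $D(I_a(K))$ is continuous in $a$ and tends to infinity as $\abs a\to1$. Choose a minimizer $a$ and put $K_0:=I_a(K)$. Each $I_c(K_0)$ is an orthogonal image of some $I_{a'}(K)$, so $D(I_c(K_0))\geq D(K_0)$ for all $c\in\B$. On the other hand, first-order perturbation of the simple principal eigenvalue in \eqref{eq:kelvin} gives
\[
D(I_c(K_0))=(1-2c\cdot v)D(K_0)+O(\abs c^2).
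\]
Hence $v=0$, and $K_0$ is balanced.

Suppose $I_b(K)$ is balanced as well. It is an orthogonal image of $I_c(K_0)$ with $c=I_a(b)$. If $c\neq0$, the lower bound in \eqref{eq:GH}, applied to both balanced sets, makes each of $D(K_0)$ and $D(I_c(K_0))$ strictly larger than the other. Thus $c=0$ and $b=a$. Since $I_{M(a)}\circ M$ sends $a$ to $0$, it equals $Q\circ I_a$ for some orthogonal $Q$. Uniqueness then gives $a(M(K))=M(a(K))$.

M\"obius maps send balls to balls, so for the last claim we may assume that $K$ is balanced. If $K$ lay in a closed ball not containing $0$, then $x\cdot e>0$ on $K$ for some unit vector $e$. For $x\in K$ and $\xi\cdot e>0$ we have $P_x(\xi)>P_x(\xi')$, where $\xi'$ is the reflection of $\xi$ in $e^\perp$. The principal eigenfunction $f=P\mu_f/D(K)$ would then satisfy $f(\xi)>f(\xi')>0$. This gives $\int(\xi\cdot e)f^2\di S>0$, a contradiction.
\end{proof}

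By \eqref{eq:shape}, the balanced position of an inclusion is its least distinguishable M\"obius image. No other choice of center can therefore make \eqref{eq:GH} hold for all $a$.

\begin{remark}\label{rem:planar}
For $d=2$ there is a version for any conductivity $\gamma\not\equiv1$ that is bounded above and away from zero, provided $\gamma-1$ has one sign and compact support in $\B$. Then $T=\pm(\Lambda_\gamma-\Lambda_1)$ is nonzero, compact and positive semidefinite. By conformal invariance, \eqref{eq:kelvin} holds for $\norm{\Lambda_{\gamma\circ I_a}-\Lambda_1}$, with $N$ built from $T$.

As above, we can replace $\gamma$ by a M\"obius image of least distinguishability. Then \eqref{eq:kelvin} gives $N(x)\geq(1-\abs x^2)^{1/2}N(0)$. The top eigenvalue need not be simple, but $N$ is convex, so
\[
N(x)-N(0)\geq\limsup_{t\to0^+}t^{-1}\big(N(tx)-N(0)\big)\geq0.
\]
Thus $\norm{\Lambda_{\gamma\circ I_a}-\Lambda_1}/\norm{\Lambda_\gamma-\Lambda_1}$ obeys the bounds in \eqref{eq:GH}.
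\end{remark}

We return to a general domain $\Omega$ and measure the size of an inclusion by its capacity.

\begin{theorem}\label{thm:cap}
Let $U\subseteq\Omega$ be open and nonempty. As $K$ ranges over all inclusions in $U$,
\[
\inf_K\frac{D(K)}{\capa K}=\inf_\mu\norm{P\mu}^2,\qquad\sup_K\frac{D(K)}{\capa K}=\sup_{x\in U}\norm{P_x}^2,
\]
where $\mu$ ranges over the probability measures with compact support in $U$. If $\Omega$ is convex, every inclusion satisfies
\[
D(K)\leq\frac{\capa K}{\sigma\dist(K,\partial\Omega)^{d-1}},
\]
and the constant $1/\sigma$ cannot be improved.
\end{theorem}

\begin{proof}
Testing with $\mu:=\mu_1/\capa K$ in Lemma~\ref{lem:basic}(iv) gives $D(K)\geq\norm{P\mu}^2\capa K$. If instead $\mu$ is a maximizing probability measure, then $\norm{P\mu}\leq\max_{x\in K}\norm{P_x}$. Also $1/J(\mu)\leq\capa K$, by the same lemma with $f=1$. Hence $D(K)\leq\capa K\,\max_{x\in K}\norm{P_x}^2$.

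To prove optimality, let $F\subset U$ be finite, and let $\mu$ minimize $\norm{P\mu}$ among the probability measures on $F$. The first-order condition says that $\Hx(P\mu)(x)=\inner{P_x,P\mu}=\norm{P\mu}^2$ on the support of $\mu$. The inclusions $K_\varepsilon:=\{\varepsilon G\mu\geq1\}$ shrink to this support as $\varepsilon\to0^+$. For them $w_1=\min\{1,\varepsilon G\mu\}$, so $T_{K_\varepsilon}1=\varepsilon P\mu$ and $\capa K_\varepsilon=\varepsilon$. Therefore
\[
D(K_\varepsilon)\geq\frac{\norm{T_{K_\varepsilon}1}^2}{\inner{T_{K_\varepsilon}1,1}}=\varepsilon\norm{P\mu}^2.
\]
Conversely, Lemma~\ref{lem:basic}(ii) gives $T_{K_\varepsilon}P\mu\leq(\norm{P\mu}^2+o(1))\varepsilon P\mu$. By Lemma~\ref{lem:basic}(iii), we conclude that $D(K_\varepsilon)/\capa K_\varepsilon\to\norm{P\mu}^2$.

One-point sets $F$ give the formula for the supremum. The formula for the infimum follows because each $P\mu$ is an $L^2$ limit of the corresponding functions for finitely supported probability measures. If $\Omega$ is convex, Theorem~\ref{thm:poisson} gives $\sigma\norm{P_x}^2\leq\hr(x)^{2-d}/\delta(x)\leq\delta(x)^{1-d}$. Small concentric balls in $\B$ show that the constant is sharp.
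\end{proof}

The two bounds in Theorem~\ref{thm:cap} are far apart when $U$ contains points of very different depths. Our last result gives the correct order for each individual inclusion.

\begin{theorem}\label{thm:carleson}
There are constants $c,C>0$, depending only on $\Omega$, such that every inclusion satisfies
\[
c\,\mathcal C(K)\leq D(K)\leq C\,\mathcal C(K),\qquad\mathcal C(K):=\sup_{\xi\in\partial\Omega,\ s>0}s^{1-d}\capa\big(K\cap\overline{B(\xi,s)}\big).
\]
\end{theorem}

\begin{proof}
Below, $c$ and $C$ depend only on $\Omega$ and may change from line to line. In a bounded $C^2$ domain, $P_x(\eta)\asymp\delta(x)\abs{x-\eta}^{-d}$ \cite{Krantz}. For $x\in\Omega$, let $x^*$ be a nearest boundary point and put $S_x:=\partial\Omega\cap B(x^*,\delta(x))$. Then $\abs{S_x}\asymp\delta(x)^{d-1}$. The kernel estimate implies, for $f\geq0$,
\begin{equation}\label{eq:maximal}
\int_{S_x}P_x\di S\geq c,\qquad\Hx f(x)\leq CMf(\eta)\quad\text{for }\eta\in S_x,
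\end{equation}
where $M$ is the Hardy--Littlewood maximal operator on $\partial\Omega$.

For the lower bound, let $f$ be the indicator function of $\partial\Omega\cap B(\xi,3s)$. If $x\in\Omega\cap\overline{B(\xi,s)}$, then $S_x\subset B(\xi,3s)$, so $\Hx f(x)\geq c$. Thus $w_f\geq c$ q.e.\ on $K\cap\overline{B(\xi,s)}$, and
\[
c^2\capa\big(K\cap\overline{B(\xi,s)}\big)\leq\norm{w_f}_\nabla^2\leq D(K)\norm f^2\leq Cs^{d-1}D(K).
\]

For the upper bound, let $f$ be the principal eigenfunction and put $A_j:=K\cap\{\Hx f\geq2^j\}$ for $j\in\mathbb Z$. Apply Vitali's covering lemma to the balls $B(x^*,\delta(x))$, $x\in A_j$. It gives finitely many points $x_i\in A_j$ such that the sets $S_{x_i}$ are disjoint and the closed balls $\overline{B(x_i^*,5\delta(x_i))}$ cover $A_j$. By subadditivity and \eqref{eq:maximal},
\[
\capa A_j\leq C\,\mathcal C(K)\sum_i\abs{S_{x_i}}\leq C\,\mathcal C(K)\,\abs{\{Mf\geq c2^j\}}.
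\]
Let $u_j$ be the capacitary potential of $A_j$, and set $w:=\max_j2^{j+1}u_j$. The maximum is over the finitely many $j$ for which $\Hx f$ takes a value in $[2^j,2^{j+1})$ on $K$. Then $w\geq\Hx f$ q.e.\ on $K$, so
\[
\norm{w_f}_\nabla^2=\int\Hx f\di\mu_f\leq\int w\di\mu_f\leq\norm w_\nabla\norm{w_f}_\nabla.
\]
By the maximal theorem,
\[
D(K)\norm f^2\leq\norm w_\nabla^2\leq\sum_j4^{j+1}\capa A_j\leq C\,\mathcal C(K)\norm{Mf}^2\leq C\,\mathcal C(K)\norm f^2.\qedhere
\]
\end{proof}

\end{document}
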